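# Topological charges form a self-dual locally compact group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the loop operators of a local quantum theory in three space dimensions, without assuming that they are built from fields or that the Jones index is finite. Under four hypotheses on the net of observables, the topological charges form a locally compact abelian group $G$ that is its own Pontryagin dual. For every region $U$, the algebra of all operators localised in $U$ is the crossed product of the locally generated algebra by $H_1(U;G)$. All commutators of loop operators are given by linking numbers. The hypothesis that replaces finite index is also necessary for this conclusion. If loop operators depend locally on their loops, the commutator pairing is alternating. For such operators this excludes the extra $\mathbb Z_2$ factor left open by Casini and Magán.

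## 1. Introduction

Electric and magnetic fluxes through surfaces with linked boundaries do not commute, although the boundaries are spacelike separated [1]. Buchholz, Ciolli, Ruzzi and Vasselli call such commutators *topological charges* and asked when they occur [2]. They showed that the charges vanish for a single linear field, and they constructed non-linear examples. For two closed two-form Wightman fields, they later showed that the commutator is a multiple of the linking number [3]. These results start from given fields. They leave open what other loop operators a local theory can have.

For point charges, the corresponding question is answered by the Doplicher–Roberts theorem [4]. For loops, gauge theory suggests an abelian group and Heisenberg commutation relations [5, 6, 7]. Casini, Huerta, Magán and Pontello [8] formulated the problem intrinsically: classify the failure of Haag duality in multiply connected regions.

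The best previous result is due to Casini and Magán [9]. They assume strong additivity, the split property, transportability, weak modularity, completeness for point charges and **finite Jones index**. They obtain a finite abelian group with commutators given by linking numbers. The group has the form $H\times\widehat H$, up to a possible extra factor $\mathbb Z_2$.

Finite index excludes every continuous group of charges, and in particular the electromagnetic field. The theory of discrete subfactors [10] allows infinite index but needs a normal conditional expectation. Corollary 2(a) below shows that no such expectation exists when the group is infinite.

Theorem 1 is a classification that covers finite and continuous charges together. No group is assumed: commutativity, invertibility, local compactness and self-duality are all derived. Theorem 3 addresses the $\mathbb Z_2$ factor.

## 2. Hypotheses and results

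### Geometry

Space is the oriented sphere $S^3=\mathbb R^3\cup\{\infty\}$. A *region* is the interior of a compact smooth three-dimensional submanifold with non-empty boundary. It need not be connected. Write $U'=S^3\setminus\overline U$, and $V\Subset U$ if $\overline V\subset U$.

A *tube* is a tubular neighbourhood of a smooth knot, called its core. A *ring* is a tube with unknotted core. If $R$ is a ring, so is $R'$.

For a tube $T$ and a ring $R$, write $T\lhd R$ if $T\Subset R$ and the core of $R'$ is freely homotopic in $T'$ to a meridian of $T$. The core of $T$ then generates $\pi_1(R)$. When $T$ is itself a ring, the converse holds too. On rings, $\lhd$ is therefore transitive and is reversed by taking complements.

Two tubes are *separated* if they lie in balls with disjoint closures. They form a *parallel pair in $R$* if they are separated and both are $\lhd R$. We use two elementary facts.

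* Every ring contains a parallel pair of rings.
* Any two separated tubes form a parallel pair in some ring. To see this, join a meridian disc of each by a band, and let $R'$ be a thin tube around the boundary of the resulting disc.

### The net

Each open set $U$ is assigned a von Neumann algebra $\mathcal A(U)$ on a separable Hilbert space $\mathcal H$. In a relativistic theory, it is the algebra generated by the double cones based in $U$. For a region $U$, put
$$\mathcal B(U)=\mathcal A(U')'.$$
This is the algebra of all operators that commute with the local observables outside $U$. A *channel* is a normal unital completely positive map.

**(A1) Local net.** Disjoint open sets have commuting algebras, $\mathcal A(U\cup V)=\mathcal A(U)\vee\mathcal A(V)$, and $\mathcal A(S^3)=B(\mathcal H)$. Strong additivity holds: $\mathcal A(U\setminus\Sigma)=\mathcal A(U)$ for every closed smooth surface $\Sigma\subset U$. The algebras of regions are of type III.

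**(A2) Split property.** For regions $V\Subset U$, there is a type I factor between $\mathcal A(V)$ and $\mathcal A(U)$.

**(A3) Duality fails only along non-contractible loops.** Let $T_1,\dots,T_k\Subset U$, $k\ge0$, be tubes whose cores normally generate the fundamental group of each component of the region $U$. Then
$$\mathcal B(U)=\mathcal A(U)\vee\mathcal B(T_1)\vee\dots\vee\mathcal B(T_k).$$

**(A4) Neutralisation.** Let $(R_1,T)$ be a parallel pair in $R$, with $R_1$ a ring. Then there is a channel
$$E:\mathcal B(R_1)\to\mathcal A(R)\cap\mathcal B(R_1\cup T)$$
that fixes $\mathcal A(R_1)$ pointwise.

For $k=0$, (A3) gives Haag duality for unions of balls, which expresses completeness for point charges. For $k\ge1$, it expresses transportability of loops. We take this homotopy form as an axiom, in place of the completeness, transportability and weak modularity assumptions of [9].

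Hypothesis (A4) replaces finite index. It says that a loop can be neutralised by a return loop. If the index is finite, the conditional expectation $\mathcal B(R_1)\to\mathcal A(R_1)$ serves as $E$. For the Maxwell field, $E$ multiplies a flux operator by the opposite flux operator in $T$ (Section 9).

### Results

**Theorem 1.** Assume (A1)–(A4). There are a second countable locally compact abelian group $G$ and a continuous bicharacter $b:G\times G\to U(1)$. For each oriented tube $T$ and each $g\in G$, there is a non-empty set of unitaries in $\mathcal B(T)$, the *loop operators of charge $g$*. They have the following properties.

1. $b(g,h)b(h,g)=1$, and $g\mapsto b(\cdot,g)$ is a topological isomorphism $G\to\widehat G$.
2. Let $W_1,W_2$ have charges $g,h$ on tubes with disjoint closures and cores $\gamma_1,\gamma_2$. Then
$$W_1W_2=b(g,h)^{\operatorname{Lk}(\gamma_1,\gamma_2)}\,W_2W_1 .$$
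3. For every region $U$, the algebra $\mathcal B(U)$ is generated by $\mathcal A(U)$ and the loop operators on tubes $T\Subset U$. A product of these lies in $\mathcal A(U)$ if and only if its total charge $\sum_i[\gamma_i]\otimes g_i\in H_1(U;G)$ vanishes.
4. $\mathcal B(U)\cong\mathcal A(U)\rtimes H_1(U;G)$. The group element $c$ corresponds to a product of loop operators of total charge $c$, times a unitary of $\mathcal A(U)$.

Conversely, given (A1)–(A3), these conclusions imply (A4).

**Corollary 2.** Assume (A1)–(A4).

(a) If $\mathcal A(T)\subset\mathcal B(T)$ has a normal conditional expectation for one tube $T$, then $G$ is finite.

(b) Every channel on $\mathcal B(U)$ that fixes $\mathcal A(U)$ pointwise is an average of automorphisms, each implemented by loop operators in $U'$. In this sense there are no non-invertible one-form symmetries.

(c) The identity component of $G$, modulo its maximal compact subgroup, is $\mathbb R^{2n}$, and $b$ induces a symplectic form on it. Every one-parameter subgroup satisfies $b(g_s,g_t)=1$.

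The last statement is the counterpart, without any linearity assumption, of the no-go theorem of [2].

Theorem 1 gives $b(g,g)=\pm1$. To fix the sign, we ask that the operators depend locally on their loops. Say that $x$ is *supported in* a closed set $K$ if it commutes with $\mathcal A(S^3\setminus K)$.

Call a charge $g$ *locally implemented* if, for every finite piecewise smooth graph in $S^3$ and every sufficiently small $\varepsilon>0$, there are unitaries $W(c)$, indexed by the integer 1-cycles of the graph, such that:

* **(L1)** if $c$ is a smooth link, $W(c)$ is a product of loop operators of charge $g$, one on the $\varepsilon$-tube of each component;
* **(L2)** $W(c)W(\tilde c)^*$ is supported within distance $\varepsilon$ of the support of $c-\tilde c$;
* **(L3)** $W(c)\mathcal A(U)W(c)^*\subset\mathcal A(U^\varepsilon)$, where $U^\varepsilon$ is the $\varepsilon$-neighbourhood of $U$.

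The exponentiated smeared fluxes of the Maxwell field have these properties.

**Theorem 3.** Assume (A1)–(A4). If $g$ is locally implemented, then $b(g,g)=1$. If $G$ is finite and all charges are locally implemented, then $G\cong H\times\widehat H$ with the standard pairing of Wilson and 't Hooft loops.

## 3. Channels that fix the local observables

We first record some consequences of the axioms. For regions $V\Subset U$, (A1) gives
$$\mathcal A(U)=\mathcal A(V)\vee\mathcal A(U\setminus\overline V),\qquad \mathcal A(V')=\mathcal A(U')\vee\mathcal A(U\setminus\overline V),\tag{1}$$
$$\mathcal A(U)\vee\mathcal A(U')=B(\mathcal H),\qquad \mathcal A(U)'\cap\mathcal B(U)=\mathbb C1.\tag{2}$$
So $\mathcal A(U)$ and $\mathcal B(U)$ are type III factors. All normal unital representations of such a factor on separable Hilbert spaces are unitarily equivalent. Taking commutants shows that (A2) also holds for $\mathcal B$.

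By (A3), $\mathcal B=\mathcal A$ on balls. So for separated tubes, (A2) and (A3) give
$$\mathcal B(T_1\cup T_2)=\mathcal B(T_1)\vee\mathcal B(T_2)\cong\mathcal B(T_1)\,\overline\otimes\,\mathcal B(T_2).\tag{3}$$
For $T\lhd R$, applying (A3) to $R$ and to $T'$ gives
$$\mathcal B(R)=\mathcal A(R)\vee\mathcal B(T),\qquad \mathcal A(T)=\mathcal A(R)\cap\mathcal B(T).\tag{4}$$

Let $\Gamma(U)$ be the semigroup of normal unital $*$-endomorphisms of $\mathcal B(U)$ that fix $\mathcal A(U)$ pointwise.

A channel that fixes a subalgebra pointwise is a bimodule map over that subalgebra. Hence, by (1), a channel on $\mathcal B(U)$ that fixes $\mathcal A(U)$ maps $\mathcal B(V)$ into itself whenever $V\Subset U$. In particular, there are restriction maps $\Gamma(U)\to\Gamma(V)$. By (4), the map $\Gamma(R)\to\Gamma(T)$ is injective when $T\lhd R$.

**Proposition 4.** Let $R$ be a ring, $V\Subset R$ a region, and $\Phi$ a channel on $\mathcal B(R)$ that fixes $\mathcal A(R)$ pointwise. There are a probability space $(X,\mu)$ and a weakly measurable family $\alpha_t\in\Gamma(V)$ such that
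$$\Phi(x)=\int\alpha_t(x)\,d\mu(t),\qquad x\in\mathcal B(V).$$

*Proof.* Let $\Phi=v^*\pi(\cdot)v$ be the minimal Stinespring dilation, on a separable space $\widehat{\mathcal H}$. Then $\pi$ is normal and $\pi(a)v=va$ for $a\in\mathcal A(R)$. Choose a parallel pair of rings $R_1,R_2$ in $R$, and put $R_0=R$.

*Step 1: the exterior algebras act on $\widehat{\mathcal H}$.* For $i=1,2$, the closed span of $\pi(\mathcal B(R_i))v\mathcal H$ is invariant under $\pi(\mathcal B(R_i))$ and under $\pi(\mathcal A(R\setminus\overline R_i))$. By (1) and (4), these generate $\pi(\mathcal B(R))$. So the span is all of $\widehat{\mathcal H}$.

Since $\Phi(\mathcal B(R_i))\subset\mathcal B(R_i)$, commutant lifting [11, Thm. 1.3.1] gives normal representations $\rho_i$ of $\mathcal A(R_i')$, for $i=0,1,2$, defined by
$$\rho_i(a)\pi(x)v\xi=\pi(x)va\xi,\qquad x\in\mathcal B(R_i).$$
Each $\rho_i$ commutes with $\pi(\mathcal B(R_i))$. For $i=1,2$, it agrees with $\rho_0$ on $\mathcal A(R')$ and with $\pi$ on $\mathcal A(R\setminus\overline R_i)$. By (1), $\rho_1=\rho_2$ on $\mathcal A((R_1\cup R_2)')$.

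*Step 2: they extend to a representation of $B(\mathcal H)$.* This step uses the link between two-region duality and absence of sectors, as in [12].

Identify $\widehat{\mathcal H}$ with $\mathcal H$ so that $\rho_1$ is the identity representation. Then $\rho_2=\operatorname{Ad}Y$ for a unitary $Y$, and $Y\in\mathcal B(R_1\cup R_2)$ by Step 1. Let $\theta$ be the isomorphism (3), with values in $B(\mathcal H\otimes\mathcal H)$. Define
$$\sigma(z)=\theta(Y)(z\otimes1)\theta(Y)^*,\qquad z\in B(\mathcal H).$$

For $a\in\mathcal A(R_1')$, we have $\sigma(a)=a\otimes1$. For $a\in\mathcal A(R_1)$, the operator $YaY^*=\pi(a)$ commutes with $\rho_1$, so it lies in $\mathcal B(R_1)$. Therefore $\sigma(a)=\theta(YaY^*)=\pi(a)\otimes1$.

By (2), $\sigma=\rho\otimes1$ for a normal representation $\rho$ of $B(\mathcal H)$. By (1), $\rho$ equals $\pi$ on $\mathcal A(R)$. It equals $\rho_0$ on $\mathcal A(R')$.

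Now write $\widehat{\mathcal H}=\mathcal H\otimes\mathcal K$ with $\rho(z)=z\otimes1$. The isometry $v$ intertwines both $\mathcal A(R)$ and $\mathcal A(R')$, so $v\xi=\xi\otimes\kappa$ for a unit vector $\kappa$. By (1), for every region $Z\Subset R$,
$$\pi(\mathcal B(Z))\subset\mathcal B(Z)\,\overline\otimes\,B(\mathcal K).\tag{5}$$

*Step 3: the coefficients commute.* Let $\mathcal C_i\subset B(\mathcal K)$ be the von Neumann algebra generated by the slices $(\omega\otimes\mathrm{id})\pi(x)$, with $\omega$ normal and $x\in\mathcal B(R_i)$. Since $\pi(a)=a\otimes1$ on $\mathcal A(R)$, equation (4) gives $\mathcal C_1=\mathcal C_0=\mathcal C_2$.

For $x_i\in\mathcal B(R_i)$, $i=1,2$, we have $[\pi(x_1),\pi(x_2)]=0$. By (3) and (5), we may slice this identity with any product functional $\omega_1\otimes\omega_2$. The result is $[\mathcal C_1,\mathcal C_2]=0$. So $\mathcal C_0$ is abelian, say $\mathcal C_0=L^\infty(X)$. The vector $\kappa$ defines a probability measure $\mu$ on $X$.

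*Step 4: disintegration.* Choose a type I factor $\mathcal L$ with $\mathcal B(V)\subset\mathcal L\subset\mathcal B(R)$, and matrix units $e_{jk}$ for it. For almost every $t$, the operators $\pi(e_{jk})(t)$ are matrix units whose diagonal sums to $1$. They define a *normal* representation $\pi_t$ of $\mathcal L$, and $\pi|_{\mathcal L}=\int^\oplus\pi_t$.

Apply (5) to countable generating sets and use normality. For almost every $t$, the map $\pi_t$ then sends $\mathcal B(V)$ into itself and fixes $\mathcal A(V)$. Put $\alpha_t=\pi_t|_{\mathcal B(V)}$. ∎

## 4. The group of a ring

We will repeatedly use the following configuration:
$$R\lhd R_1\text{ are rings, and }(R_1,T)\text{ is a parallel pair in }\widetilde R.\tag{6}$$
Every ring occurs as $R$ in such a configuration. Let $E$ be the channel given by (A4). For each normal state $\psi$ of $\mathcal B(T)$, use (3) to define
$$\Phi_\psi=(\mathrm{id}\otimes\psi)\circ E.$$
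This is a channel on $\mathcal B(R_1)$ that fixes $\mathcal A(R_1)$.

**Proposition 5.** For every ring $R$, the following hold.

(a) The fixed points of $\Gamma(R)$ in $\mathcal B(R)$ are exactly $\mathcal A(R)$.

(b) Each $\beta\in\Gamma(R')$ has the form $\operatorname{Ad}u_\beta$ for a unitary $u_\beta\in\mathcal B(R)$. These unitaries and $\mathcal A(R)$ generate $\mathcal B(R)$.

(c) $\Gamma(R)$ is an abelian group of automorphisms. The formula
$$\alpha(u_\beta)=\langle\alpha,\beta\rangle\,u_\beta$$
defines a bicharacter on $\Gamma(R)\times\Gamma(R')$. It separates points on both sides and satisfies $\langle\beta,\alpha\rangle=\overline{\langle\alpha,\beta\rangle}$.

*Proof.* (a) Let $x\in\mathcal B(R)$ be fixed by $\Gamma(R)$, and choose a configuration (6). By Proposition 4, $\Phi_\psi(x)=x$ for every $\psi$. Hence $x=E(x)\in\mathcal A(\widetilde R)\cap\mathcal B(R)=\mathcal A(R)$.

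(b) The map $\beta$ is a normal representation of a type III factor, so it is implemented by a unitary $u_\beta$. This unitary commutes with $\mathcal A(R')$, so it lies in $\mathcal B(R)$. The commutant of $\mathcal A(R)\vee\{u_\beta\}$ is the fixed point algebra of $\Gamma(R')$. By (a), that algebra is $\mathcal A(R')$.

(c) Put $u=u_\beta$. Taking commutants in $u\mathcal B(R')u^*\subset\mathcal B(R')$ gives $u^*\mathcal A(R)u\subset\mathcal A(R)$. So $\alpha(u)^*a\,\alpha(u)=u^*au$ for all $a\in\mathcal A(R)$ and $\alpha\in\Gamma(R)$. By (2), $\alpha(u)u^*$ is a scalar.

Two implementers of $\beta$ differ by a unitary of $\mathcal A(R)$, so the scalar depends only on $\alpha$ and $\beta$. It is multiplicative in each. By (b), the elements of $\Gamma(R)$ are surjective, commute with each other, and are determined by these scalars. Finally, $u_\alpha u_\beta=\langle\alpha,\beta\rangle u_\beta u_\alpha$, which gives the symmetry. ∎

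The pairing is compatible with restriction. If $R_0\lhd R$ are rings, $\alpha\in\Gamma(R)$ and $\beta\in\Gamma(R_0')$, then $u_\beta$ also implements $\beta|_{R'}$. Hence
$$\langle\alpha,\beta|_{R'}\rangle=\langle\alpha|_{R_0},\beta\rangle.\tag{7}$$

An *eigenoperator* for a character $\chi$ of $\Gamma(R)$ is an operator $w$ with $\alpha(w)=\chi(\alpha)w$ for all $\alpha$.

**Lemma 6.** Let $T\lhd R$. If $\chi$ has a non-zero eigenoperator in $\mathcal B(T)$, then it has a unitary one there. If moreover $T$ is a ring, then $\chi=\langle\cdot,\beta|_{R'}\rangle$ for some $\beta\in\Gamma(T')$.

*Proof.* By (4) and Proposition 5, the fixed points in $\mathcal B(T)$ form the type III factor $\mathcal A(T)$. The polar part $w$ of an eigenoperator is again an eigenoperator. Choose isometries $s,t\in\mathcal A(T)$ with $ss^*=w^*w$ and $tt^*=ww^*$. Then $u=t^*ws$ is a unitary eigenoperator.

It normalises $\mathcal A(T)$, hence also $\mathcal B(T')$, and it commutes with $\mathcal A(T')$. Take $\beta=\operatorname{Ad}u$. ∎

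## 5. Local compactness and Pontryagin duality

Give $\Gamma(R)$ the topology of pointwise norm convergence on the predual of $\mathcal B(R)$. It is a closed subgroup of the Polish group $\operatorname{Aut}\mathcal B(R)$. The restriction maps and the characters $\langle\cdot,\beta\rangle$ are continuous.

We use the following standard facts [13].

* A countable separating family of continuous functions generates the Borel sets of a Polish space.
* Borel homomorphisms between Polish groups are continuous.
* Continuous surjective homomorphisms between Polish groups are open and have Borel sections.

We also use the Mackey–Weil theorem [14]: a Polish group with a non-zero $\sigma$-finite quasi-invariant Borel measure is locally compact.

**Lemma 7.** For rings $R_0\lhd R_1$, the image of $\Gamma(R_1)$ in $\Gamma(R_0)$ has countable index.

*Proof.* By passing to complements, it suffices to treat the map $\Gamma(R_0')\to\Gamma(R_1')$. Choose rings $R_2$ and $R$ such that $(R_1,R_2)$ is a parallel pair in $R$. Let $G_i$ be the image of $\Gamma(R_i')$ under the injective restriction to $\Gamma(R')$.

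Let $\mathcal U$ be the group of unitaries of $\mathcal B(R_1)$ that normalise $\mathcal A(R_1)$. It maps onto $G_1$ by $u\mapsto\beta_u=\operatorname{Ad}u$.

Let $E$ be the channel of (A4) for $(R_1,R_2)$. For $u\in\mathcal U$, the operator $w=u^*E(u)$ commutes with $\mathcal A(R_1)$. By (2) and (3), $w\in\mathcal B(R_2)$. Since $\Gamma(R)$ fixes $E(u)$, the operator $w^*$ is an eigenoperator for $\langle\cdot,\beta_u\rangle$. By Lemma 6,
$$E(u)\ne0\ \Longrightarrow\ \beta_u\in G_2 .$$

Because $E$ is normal, $E(u)\neq0$ on a strong neighbourhood of $1$. So $\{u:\beta_u\in G_2\}$ is an open subgroup of the separable group $\mathcal U$. It follows that $[G_1:G_1\cap G_2]$ is countable.

The same argument for the parallel pair $(R_2,R_0)$ shows that $[G_2:G_2\cap G_0]$ is countable. Hence $[G_1:G_0]$ is countable. ∎

**Proposition 8.**

(a) $\Gamma(R)$ is locally compact for every ring $R$.

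(b) In configuration (6), every continuous character of $\Gamma(\widetilde R)$ has a unitary eigenoperator in $\mathcal B(T)$.

(c) The pairing identifies $\Gamma(R')$ with $\widehat{\Gamma(R)}$ as a topological group.

(d) For rings $R_0\lhd R$, restriction is a topological isomorphism $\Gamma(R)\to\Gamma(R_0)$.

*Proof.* (a) Work in configuration (6). By Proposition 4, there is a Borel probability measure $\mu_\psi$ on $\Gamma(R)$ with
$$\Phi_\psi|_{\mathcal B(R)}=\int\alpha\,d\mu_\psi(\alpha).$$
This measure is unique. Indeed, $\Phi_\psi(u_\beta)$ determines $\int\langle\alpha,\beta\rangle\,d\mu_\psi(\alpha)$, and a countable group of these characters separates points.

Uniqueness makes $\psi\mapsto\mu_\psi$ affine. So $\mu_\psi(S)=\psi(M(S))$ for a normalised positive operator valued measure $M$ on $\Gamma(R)$, with values in $\mathcal B(T)$.

Regard $\Gamma(\widetilde R)$ as a subgroup of $\Gamma(R)$. Each $\eta\in\Gamma(\widetilde R)$ satisfies $(\eta\otimes\eta)\circ E=E$. Therefore $\Phi_\psi=\eta\circ\Phi_{\psi\circ\eta}$, and uniqueness gives
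$$\eta(M(S))=M(\eta S).\tag{8}$$

For faithful $\psi$, the measure $\mu_\psi$ has the same null sets as $M$. By (8), it is quasi-invariant under $\Gamma(\widetilde R)$. This subgroup has countable index by Lemma 7. A weighted sum of translates of $\mu_\psi$, one for each coset, is therefore quasi-invariant under all of $\Gamma(R)$. The Mackey–Weil theorem proves (a).

The image of each restriction map in Lemma 7 is now $\sigma$-compact and of countable index. By Baire's theorem it is open. Restriction is thus a topological isomorphism onto an open subgroup.

(b) Fix a Haar measure on $\Gamma(R)$ and restrict it to the open subgroup $\Gamma(\widetilde R)$. For compact $S$, equation (8) and Fubini's theorem give
$$\int_{\Gamma(\widetilde R)}\eta(M(S))\,d\eta\le|S|\cdot1.$$

Consider the operators $y=M(S)^{1/2}xM(S)^{1/2}$, with $S$ compact and $0\le x\le1$ in $\mathcal B(T)$. They span a $\sigma$-weakly dense subspace of $\mathcal B(T)$, since $M(S)\to1$ along a compact exhaustion. As $0\le y\le M(S)$, the integral
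$$\widehat y(\chi)=\int_{\Gamma(\widetilde R)}\overline{\chi(\eta)}\,\eta(y)\,d\eta$$
converges $\sigma$-weakly. It is an eigenoperator for $\chi$ and depends $\sigma$-weakly continuously on $\chi$.

Let $\Lambda$ be the group of characters that have a unitary eigenoperator in $\mathcal B(T)$. If $y\neq0$, then $\widehat y(\chi)\ne0$ near $\chi=1$. By Lemma 6, $\Lambda$ is open, hence closed.

Lemma 6 also shows that every $\widehat y$ vanishes outside $\Lambda$. By uniqueness of Fourier transforms, the annihilator $\Lambda^\perp$ fixes every $y$, and so it fixes $\mathcal B(T)$. By (4), $\Lambda^\perp$ is trivial. Hence $\Lambda$ is the whole dual group.

(c) Every ring occurs as $\widetilde R$ in (6) with $T$ a ring. So by (b) and Lemma 6, the injective homomorphism $\Gamma(R')\to\widehat{\Gamma(R)}$ is surjective. It is Borel because the pairing is separately continuous. It is therefore a topological isomorphism.

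(d) The image is an open subgroup, hence closed. By (c) and (7), its annihilator is the kernel of $\Gamma(R_0')\to\Gamma(R')$, which is trivial. ∎

## 6. One group for all loops

Let $\ell$ be a smooth unknot. Define $\Gamma_\ell$ as the inverse limit of the groups $\Gamma(N')$, as the tube $N$ shrinks to $\ell$. By Proposition 8(d), each projection $\Gamma_\ell\to\Gamma(N')$ is an isomorphism. An element of $\Gamma_\ell$ acts on $\mathcal B(U)$ whenever $\overline U\cap\ell=\emptyset$.

Nearby unknots share a tube, which identifies their groups. So the groups $\Gamma_\ell$ form a local system on the space of unknots. By construction:

(∗) Transport along an isotopy that avoids $\overline U$ does not change the action on $\mathcal B(U)$.

Pull this local system back to the space of smooth embeddings $D^2\to S^3$. Shrinking a disc to its centre shows that this space is homotopy equivalent to $S^3\times SO(3)$. It is connected, and its fundamental group is generated by spinning a disc within itself. Spinning does not move the boundary as a set, so the pulled-back system is trivial.

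We obtain one locally compact abelian group $G$, written additively, and isomorphisms
$$G\to\Gamma_{\partial D},\qquad g\mapsto\alpha_g^D,$$
compatible with isotopies of $D$. They depend only on the oriented disc $D$, because $\operatorname{Diff}^+(D^2)$ is connected.

**Lemma 9.** Let $D_1,\dots,D_k$, $k\geq0$, be disjoint discs in the interior of $D$, with the induced orientation. Put $P=D\setminus\bigcup_j\operatorname{int}D_j$. If $\overline U\cap P=\emptyset$, then
$$\alpha_g^D=\alpha_g^{D_1}\cdots\alpha_g^{D_k}\quad\text{on }\mathcal B(U).$$

*Proof.* If $k=0$, then $U$ lies in a ball whose closure misses $D$. On a ball $\mathcal B=\mathcal A$, so $\alpha^D_g$ acts trivially.

In general, let $V\Supset U$ be the complement of a thin regular neighbourhood of $P$. Both sides of the identity define elements of $\Gamma(V)$. The group $\pi_1(V)$ is generated by loops $m_1,\dots,m_k$, where $m_j$ meets $D$ once, inside $D_j$. By (A3), it suffices to compare the two sides on a thin tube around each $m_j$.

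On that tube, $\alpha^{D_i}_g$ is trivial for $i\ne j$, by the case $k=0$. Shrinking $D$ onto $D_j$ and using (∗) gives $\alpha_g^D=\alpha_g^{D_j}$ there. ∎

**Lemma 10.** Let $T$ be a tube with oriented core $\gamma$. There is a continuous action $\alpha^T$ of $G$ on $\mathcal B(T)$ such that, whenever $\partial D\cap\overline T=\emptyset$,
$$\alpha_g^D|_{\mathcal B(T)}=\alpha^T_{ng},\qquad n=\operatorname{Lk}(\partial D,\gamma).$$
Its fixed point algebra is $\mathcal A(T)$, and every character of $G$ has a unitary eigenoperator.

*Proof.* By (A3), two elements of $\Gamma(T)$ coincide if they agree on a thinner tube. We may therefore shrink $T$ in each comparison.

Consider discs that meet $\gamma$ transversally in exactly one point, with positive sign. Any two are isotopic through such discs: shrink them and slide them along $\gamma$. By (∗), they define the same action $\alpha^T$. Discs with one negative intersection likewise define an action $\overline\alpha^{\,T}$.

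A general disc can be made transversal to $\gamma$. By Lemma 9, it then acts by a product with one factor $\alpha_g^T$ for each positive intersection and one factor $\overline\alpha_g^{\,T}$ for each negative one.

Now take a disc that misses $\gamma$ and push part of its interior across $\gamma$, keeping its boundary fixed. This creates two intersections of opposite sign, while the action remains trivial by (∗). Hence $\overline\alpha_g^{\,T}=\alpha^T_{-g}$, and the formula follows.

Finally, place $T$ in a configuration (6). The formula shows that $\Gamma(\widetilde R)\cong G$ acts on $\mathcal B(T)$ as $\alpha^T$, up to the sign of $g$. The remaining claims follow from (4) and Propositions 5(a) and 8(b). ∎

## 7. Proofs of Theorem 1 and Corollary 2

We need one standard fact about group actions, in the spirit of [15].

**Lemma 11.** Let a second countable locally compact abelian group $K$ act continuously on a von Neumann algebra $\mathcal M$ with separable predual. Suppose that the fixed point algebra $\mathcal N$ is properly infinite and that every character has a unitary eigenoperator. Then these eigenoperators can be chosen to form a strongly continuous representation of $\widehat K$, which identifies $\mathcal M$ with $\mathcal N\rtimes\widehat K$.

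*Proof.* The unitary eigenoperators form a Polish group that maps continuously onto $\widehat K$. A Borel section defines a unitary $S\in\mathcal M\,\overline\otimes\,L^\infty(\widehat K)$.

Let $\lambda$ be the regular representation of $\widehat K$. Then $\chi\mapsto S(1\otimes\lambda_\chi)S^*$ is a continuous representation by eigenoperators in $\mathcal M\,\overline\otimes\,B(L^2\widehat K)$, where $K$ acts on the first factor. Isometries in $\mathcal N$ identify this algebra equivariantly with $\mathcal M$. Landstad's theorem [16] states that such a representation exhibits $\mathcal M$ as the crossed product. ∎

**Definition of $b$ and of loop operators.** For an oriented disc $D$, let $N$ be a tube around $\partial D$ with the boundary orientation. Set
$$b(h,g)=\langle\alpha_h^N,\alpha_g^D|_{N'}\rangle.$$
By (7), this does not depend on $N$. By (∗) and Lemma 10, it is locally constant in $D$, hence constant. By Proposition 8(c) and (d), $b$ is a continuous bicharacter that identifies $G$ with $\widehat G$.

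A *loop operator of charge $g$* on $T$ is a unitary $W\in\mathcal B(T)$ with
$$\alpha_h^T(W)=b(h,g)W\qquad\text{for all }h\in G.$$
By Lemma 10, such operators exist and are unique up to unitaries of $\mathcal A(T)$. A loop operator on a thinner tube is also one on $T$, with the same charge. By Lemma 11, $\mathcal B(T)=\mathcal A(T)\rtimes G$.

**Parts 1 and 2.** Suppose first that $\gamma_1=\partial D$ is unknotted. Then $W_1$ implements $\alpha^D_g$ on the complement of its tube. Lemma 10 gives
$$W_1W_2W_1^*=b(g,h)^{\operatorname{Lk}(\gamma_1,\gamma_2)}W_2.$$
Applying this to a Hopf link in both orders gives $b(g,h)b(h,g)=1$. This proves part 1. It also proves part 2 whenever one of the two knots is trivial.

In general, choose a smooth triangulation of $S^3$ whose 1-skeleton contains $\gamma_2$ and misses $\gamma_1$. Let $V$ be a thin regular neighbourhood of the 1-skeleton. The commutation relation does not depend on the choice of loop operators, so we may assume that the tubes satisfy $T_1\Subset V'$ and $T_2\Subset V$.

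The group $H_1(V')$ is generated by meridians of edges, which are unknots. Write $[\gamma_1]=\sum_i[m_i]$ with such oriented meridians. Let $Z$ be a product of loop operators of charge $g$, one on each $m_i$.

By the case already proved, $Z^*W_1$ commutes with every loop operator on an unknot in $V$. It also commutes with $\mathcal A(V)$. The smoothed boundaries of the 2-simplices are unknots that normally generate $\pi_1(V)$. So by (A3), $Z^*W_1$ commutes with $\mathcal B(V)$, and in particular with $W_2$. Part 2 follows, since $\sum_i\operatorname{Lk}(m_i,\gamma_2)=\operatorname{Lk}(\gamma_1,\gamma_2)$.

**Part 3.** The generation statement follows from (A3) and the case of tubes.

By Alexander duality, $H_1(U;\mathbb Z)$ and $H_1(U';\mathbb Z)$ are free, and the linking number pairs them unimodularly. Together with $b$, it defines a bicharacter $\mathbf b$ that makes $H_1(U;G)$ and $H_1(U';G)$ Pontryagin dual.

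Let $W$ and $W'$ be products of loop operators in $U$ and $U'$, with total charges $c$ and $c'$. By part 2,
$$WW'=\mathbf b(c,c')W'W.$$
The operators $W'$ and $\mathcal A(U')$ generate $\mathcal B(U')$. Hence $W\in\mathcal B(U')'=\mathcal A(U)$ if and only if $c=0$.

**Part 4.** The maps $\operatorname{Ad}W'$ define an action of $H_1(U';G)$ on $\mathcal B(U)$. To see that it is continuous, represent a basis of $H_1(U';\mathbb Z)$ by knots and use a continuous representation by loop operators on each. Its fixed point algebra is $\mathcal B(U')'=\mathcal A(U)$. The operators $W$ supply unitary eigenoperators for all characters. Lemma 11 now gives part 4.

**The converse.** Assume (A1)–(A3) and parts 1–4. Let $(R_1,T)$ be a parallel pair in $R$, oriented so that the cores are homologous in $R$. Let $W^1_g$ and $W^2_g$ be the group unitaries of the two crossed products. By (3), the dual coaction defines a normal homomorphism
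$$E(a)=a\quad(a\in\mathcal A(R_1)),\qquad E(W_g^1)=W_g^1W_{-g}^2$$
from $\mathcal B(R_1)$ to $\mathcal B(R_1\cup T)$. By part 3, its image lies in $\mathcal A(R)$. This is (A4). ∎

**Proof of Corollary 2.** Let $\Phi$ be a channel on $\mathcal B(U)$ that fixes $\mathcal A(U)$, and let $W_c$ be the group unitaries of part 4. By (2), $\Phi(W_c)=f(c)W_c$ for a scalar function $f$. Normality makes $f$ continuous, and complete positivity makes it positive definite. Bochner's theorem gives (b).

If $U$ is a tube and $\Phi$ is a conditional expectation, then $f$ is the indicator function of $\{0\}$. So $G$ is discrete. Being self-dual, it is also compact, hence finite. This proves (a).

For (c), write the identity component as $\mathbb R^m\times C$ with $C$ compact. In the dual of a locally compact abelian group, the annihilator of the identity component consists of the elements that lie in compact subgroups. So the radical of $b$ on the identity component is $C$. Thus $b$ induces a non-degenerate skew form on $\mathbb R^m$, and $m$ is even.

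For a one-parameter subgroup, $b(g_s,g_t)=e^{i\lambda st}$ for some real $\lambda$. Skew symmetry forces $\lambda=0$. ∎

## 8. Proof of Theorem 3

The proof rests on Pólya's observation [17] that the sign of a permutation $\pi\in S_3$ cannot be written as $\prod_i\lambda_{i\pi(i)}$. We show that $b(g,g)=-1$ would give such a formula.

**The configuration.** Take three concentric circular arcs $r_1,r_2,r_3$ in a horizontal plane. In the remaining sector, choose nine braid strands $a_{ij}$, running from the end of $r_i$ to the start of $r_j$. Strands with a common endpoint coincide near that endpoint. Otherwise the strands are in general position.

For each $\pi\in S_3$, the cycle
$$c_\pi=\sum_kr_k+\sum_ia_{i\pi(i)}$$
is a smooth closed braid. Let $c_\pi'$ be its translate by a fixed small vertical vector. The number $\operatorname{Lk}(c'_\pi,c_\pi)$ is the writhe of the braid diagram, so it has the parity of $\pi$. By (L1) and Theorem 1,
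$$\theta_\pi:=W(c'_\pi)W(c_\pi)W(c'_\pi)^*W(c_\pi)^*=\begin{cases}1,&\pi\text{ even},\\ b(g,g),&\pi\text{ odd}.\end{cases}\tag{9}$$

The translation sweeps out rectangular faces $P_k$ over $r_k$ and $Q_{ij}$ over $a_{ij}$. Orient them so that
$$c'_\pi=c_\pi+\sum_k\partial P_k+\sum_i\partial Q_{i\pi(i)}.$$
Our graph is the union of the boundaries of all the faces.

Choose six balls $O_k^+,O_k^-$ with disjoint closures, around the vertical edges at the end and the start of $r_k$. Choose a thin ball $N_f$ around each face $f$ so that:

* disjoint faces have neighbourhoods with disjoint closures;
* all the cycles $c_\pi$ coincide near $\overline N_{P_k}$;
* $\overline N_{Q_{ij}}\cap\bigcup_k\overline N_{P_k}\subset O_i^+\cup O_j^-$.

Take $\varepsilon$ small compared with these choices.

**Local moves.** Put $\Delta_f(c)=W(c+\partial f)W(c)^*$. By (L2) and duality for balls, this lies in the algebra of a ball compactly contained in $N_f$.

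Suppose that $c-\tilde c$ is supported away from $\overline N_f$. Then
$$x=W(c)W(\tilde c)^*\quad\text{and}\quad x'=W(c+\partial f)W(\tilde c+\partial f)^*$$
commute with $\mathcal A(N_f)$, and $\Delta_f(c)\,x=x'\,\Delta_f(\tilde c)$. So $\Delta_f(\tilde c)^*\Delta_f(c)$ lies in the centre of the factor $\mathcal A(N_f)$. Up to a phase, $\Delta_f(c)$ therefore depends only on $c$ near $f$.

Add the faces $P_k$ first and the faces $Q_{i\pi(i)}$ afterwards. Up to a phase, we get
$$W(c'_\pi)=\Big(\prod_is_{i\pi(i)}\Big)\,t\;W(c_\pi).$$
Here $t\in\bigvee_k\mathcal A(N_{P_k})$ and $s_{ij}\in\mathcal A(N_{Q_{ij}})$ are unitaries that do not depend on $\pi$.

Let $\tilde t$ and $\tilde s_{ij}$ be their conjugates by $W(c_\pi)$, where $\pi(i)=j$ in the second case. By (L3), these lie in the same algebras as $t$ and $s_{ij}$. By (L2), they do not depend on $\pi$.

**Factorisation.** Put $y_{ij}=\tilde s_{ij}^*s_{ij}$ and $z=\tilde t\,t^*$. Substitute into (9) and use that $\theta_\pi$ is a scalar. This gives
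$$\prod_iy_{i\pi(i)}=\theta_\pi\,z.\tag{10}$$

The operator $y_{ij}$ is supported in $\overline N_{Q_{ij}}$. Solving (10) for it shows that it is also supported in the union of the $\overline N_{P_k}$ and the two other $\overline N_{Q_{k\pi(k)}}$. By additivity, it is supported in the intersection of these two sets, which lies in $O_i^+\cup O_j^-$. So by (A3),
$$y_{ij}\in\mathcal A(O_i^+)\vee\mathcal A(O_j^-).$$

By (A2), the six algebras $\mathcal A(O_k^\pm)$ generate their spatial tensor product. It contains $z$, by (10). Choose a normal product functional $\omega=\bigotimes_{k,\pm}\omega_k^\pm$ with $\omega(z)\ne0$, and put $\lambda_{ij}=(\omega_i^+\otimes\omega_j^-)(y_{ij})$. Then
$$\theta_\pi\,\omega(z)=\prod_i\lambda_{i\pi(i)}.$$

Each pair $(i,j)$ occurs in exactly one even and one odd permutation. Therefore
$$\prod_{\pi\text{ even}}\theta_\pi=\prod_{\pi\text{ odd}}\theta_\pi .$$
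By (9), $b(g,g)^3=1$. Since also $b(g,g)^2=1$, we conclude that $b(g,g)=1$.

The last assertion of Theorem 3 is the standard normal form of a non-degenerate alternating bicharacter on a finite abelian group. ∎

## 9. The Maxwell field and the scope of the hypotheses

We outline the standard free-field arguments that place the Maxwell field on $\mathbb R\times S^3$ within the hypotheses. None of the proofs above depends on this example.

The one-particle space consists of pairs of closed two-forms of Sobolev class $H^{-1/2}$. The algebra $\mathcal A(U)$ is generated by the Weyl operators of pairs $(da,d\tilde a)$, where $a,\tilde a$ have compact support in $U$.

* Additivity follows from partitions of unity. Strong additivity holds because surfaces have zero $H^{1/2}$ capacity. The algebras are of type III, as usual for free fields.
* The split property follows from the quasi-equivalence criterion of [18], since the two-point function is smooth off the diagonal.
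* By Araki's duality theorem [19], $\mathcal B(U)$ is generated by the Weyl operators of all closed pairs supported in $U$. The isomorphism $H^2_c(U)\cong H_1(U;\mathbb R)$ then gives (A3).
* For (A4), shift the two fluxes of $R_1$ by minus the values of a commuting pair of electric and magnetic fluxes in $T$.

Here $G=\mathbb R^2$ and, with suitable normalisation, $b((q,m),(q',m'))=e^{i(qm'-mq')}$. The index is infinite.

Two questions remain open. Hypothesis (A4) is necessary for the conclusion of Theorem 1, but we do not know whether it follows from (A1)–(A3). We also do not know whether every charge is automatically locally implemented, so Theorem 3 excludes the extra $\mathbb Z_2$ only under that condition.

## References

1. J. E. Roberts, *A survey of local cohomology*, Lecture Notes in Physics 80 (1978), 81–93.
2. D. Buchholz, F. Ciolli, G. Ruzzi, E. Vasselli, *The universal C\*-algebra of the electromagnetic field II. Topological charges and spacelike linear fields*, arXiv:1610.03302.
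3. D. Buchholz, F. Ciolli, G. Ruzzi, E. Vasselli, *Linking numbers in local quantum field theory*, arXiv:1808.10167.
4. S. Doplicher, J. E. Roberts, *Why there is a field algebra with a compact gauge group describing the superselection structure in particle physics*, Commun. Math. Phys. 131 (1990), 51–107.
5. G. 't Hooft, *On the phase transition towards permanent quark confinement*, Nucl. Phys. B 138 (1978), 1–25.
6. D. Freed, G. Moore, G. Segal, *The uncertainty of fluxes*, Commun. Math. Phys. 271 (2007), 247–274.
7. D. Gaiotto, A. Kapustin, N. Seiberg, B. Willett, *Generalized global symmetries*, JHEP 02 (2015), 172.
8. H. Casini, M. Huerta, J. M. Magán, D. Pontello, *Entropic order parameters for the phases of QFT*, arXiv:2008.11748.
9. H. Casini, J. M. Magán, *A generalization of the DHR theorem for higher form symmetries*, arXiv:2511.21810.
10. M. Bischoff, S. Del Vecchio, L. Giorgetti, *Compact hypergroups from discrete subfactors*, arXiv:2007.12384.
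11. W. Arveson, *Subalgebras of C\*-algebras*, Acta Math. 123 (1969), 141–224.
12. Y. Kawahigashi, R. Longo, M. Müger, *Multi-interval subfactors and modularity of representations in conformal field theory*, Commun. Math. Phys. 219 (2001), 631–669.
13. A. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
14. G. W. Mackey, *Borel structure in groups and their duals*, Trans. Amer. Math. Soc. 85 (1957), 134–165.
15. A. Connes, M. Takesaki, *The flow of weights on factors of type III*, Tôhoku Math. J. 29 (1977), 473–575.
16. M. Landstad, *Duality theory for covariant systems*, Trans. Amer. Math. Soc. 248 (1979), 223–267.
17. G. Pólya, *Aufgabe 424*, Arch. Math. Phys. 20 (1913), 271.
18. H. Araki, S. Yamagami, *On quasi-equivalence of quasifree states of the canonical commutation relations*, Publ. RIMS 18 (1982).
19. H. Araki, *A lattice of von Neumann algebras associated with the quantum theory of a free Bose field*, J. Math. Phys. 4 (1963), 1343–1362.
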